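# A short proof that virtually abelian groups have no disjoint completely syndetic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salomon, Svoray and Yadin proved that in a virtually abelian group $G$ the intersection of two completely syndetic sets is completely syndetic, and that $\beta G$ has exactly one minimal closed right ideal. We prove each statement in a few lines from the definitions. We also give short proofs of their other two principal theorems: the description of the completely syndetic subsets of $\mathbb Z$, and the existence of completely syndetic sets of small density.

## 1. Introduction

Let $G$ be a discrete group. Call a finite set $F\subseteq G$ an **$n$-witness** for $A\subseteq G$ if

$$\text{for every } S\subseteq G \text{ with } |S|\le n \text{ there is } f\in F \text{ with } fS\subseteq A .$$

The set $A$ is **syndetic** if it has a $1$-witness, and **completely syndetic (CS)** if it has an $n$-witness for every $n$. Completely syndetic sets were introduced by Kennedy, Raum and Salomon [KRS]. Replacing $F$ by $F^{-1}$ gives the form of the definition used in [SSY].

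The main theorem of Salomon, Svoray and Yadin is the following.

**Theorem 1** ([SSY, Theorems 1.1 and 2.9]). *Let $G$ be a virtually abelian group.*

*(a) The intersection of two CS subsets of $G$ is CS. In particular, $G$ cannot be partitioned into two CS sets.*

*(b) The Stone–Čech compactification $\beta G$ has exactly one minimal closed right ideal.*

By contrast, a finitely generated group that is not virtually nilpotent can be partitioned into two CS sets, by [KRS] and [FTV].

### The previous proof

The only earlier proof of Theorem 1 that I know is the one in [SSY]. It has five steps.

1. The semigroup $\beta G$ has either one or infinitely many minimal closed right ideals (Proposition 2.5). The proof splits according to whether $G$ is strongly amenable. One case uses the results of [KRS] on the universal minimal proximal flow, and the other constructs a proximal action on the set of ideals.
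2. By this dichotomy and the theory of the smallest ideal of $\beta G$, a finite orbit of minimal closed right ideals forces uniqueness (Proposition 2.6).
3. Hence a stabilizer of finite index forces uniqueness (Theorem 2.7).
4. Each stabilizer contains all elements with finite conjugacy class. This gives (b).
5. The correspondence of [KRS] between CS sets and right ideals then gives (a).

For abelian $G$, part (b) also follows from the classical fact that the closure of a right ideal of $\beta G$ is then a two-sided ideal [HS, Chapter 2].

### What is new

Section 2 proves (a) and (b) independently, without quoting any result of [SSY] or [KRS].

- For (a), we write down a witness for the intersection as a product of two witnesses. The argument uses no ultrafilters, compactness or dynamics.
- For (b), we write down a common point of any two closed right ideals. The identity $hp=ph$ used there is classical, and a version of it appears in step 4 above. The new observation is that it gives the common point directly, so that steps 1–3 are unnecessary.

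Section 3 is independent of Section 2. It derives the other two principal theorems of [SSY] from one short lemma, and obtains the density theorem in a stronger form.

## 2. Proof of Theorem 1

Let $H\le G$ be an abelian subgroup of finite index, and let $T$ be a finite set meeting every left coset of $H$. Since $T$ meets $g^{-1}H$,

$$\text{for every } g\in G \text{ there is } t\in T \text{ with } gt\in H. \tag{$*$}$$

### Proof of (a)

First, the witnesses of a CS set $A$ can be taken inside $H$. Indeed, let $W$ be an $n|T|$-witness for $A$. Given $S$ with $|S|\le n$, choose $w\in W$ with $wTS\subseteq A$, and then $t\in T$ with $wt\in H$. As $wtS\subseteq A$, the set $WT\cap H$ is an $n$-witness for $A$.

Now let $A$ and $B$ be CS. Take an $n$-witness $E\subseteq H$ for $A$ and an $n|E|$-witness $F\subseteq H$ for $B$. Given $S$ with $|S|\le n$, choose first $f\in F$ and then $e\in E$ such that

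$$f(ES)\subseteq B \qquad\text{and}\qquad e(fS)\subseteq A .$$

Since $ef=fe$, we have $efS\subseteq A\cap B$. So $EF$ is an $n$-witness for $A\cap B$. Thus $A\cap B$ is CS, and in particular nonempty. ∎

### Proof of (b)

We use only the basic properties of $\beta G$ [HS, Chapter 4]. It is a compact Hausdorff space and a semigroup, and it contains $G$ as a dense subsemigroup. The maps $x\mapsto xp$ for $p\in\beta G$, and $x\mapsto gx$ for $g\in G$, are continuous. A right ideal is a nonempty set $R$ with $R\cdot\beta G\subseteq R$.

The set $\{x\in\beta G: xt\in\overline H \text{ for some } t\in T\}$ is closed and contains $G$ by $(*)$, so it is all of $\beta G$. Hence every right ideal meets $\overline H$.

Let $R$ and $R'$ be closed right ideals, and pick $p\in R\cap\overline H$ and $q\in R'\cap\overline H$. For $h\in H$, the continuous maps $x\mapsto hx$ and $x\mapsto xh$ agree on $H$, so $hp=ph\in R$. Letting $h$ tend to $q$ gives $qp\in R$. Also $qp\in R'$, because $R'$ is a right ideal.

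So $R\cap R'$ is nonempty, and is therefore a closed right ideal. By compactness, the intersection $R_0$ of all closed right ideals is nonempty. It is the least closed right ideal, and hence the only minimal one. ∎

### Two remarks

These cover two further points that are implicit in [SSY]. Neither is needed for Theorem 1.

**Finite conjugacy classes.** The argument of [SSY] needs only that the elements with finite conjugacy class form a subgroup of finite index. Our proofs also work in that generality, with $H$ equal to that subgroup.

In (a), enlarge $E$ to a finite conjugation-invariant set, so that $efS\subseteq EfS=fES\subseteq B$. In (b), let $C$ be the conjugacy class of $h\in H$. The set $\{x: hx=xc\text{ for some }c\in C\}$ is closed and contains $G$, so $hp\in pC\subseteq R$.

**The ideal $R_0$.** It is the closure of the smallest two-sided ideal $K(\beta G)$. For $g\in G$, the set $g^{-1}R_0$ is a closed right ideal, so $gR_0\subseteq R_0$. By continuity $R_0$ is a two-sided ideal, and so it contains $\overline{K(\beta G)}$. Conversely, $\overline{K(\beta G)}$ is a closed right ideal, so it contains $R_0$.

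## 3. The integers, and sets of small density

A set $A\subseteq G$ is **thickly syndetic** if for every finite $F\subseteq G$ there is a syndetic set $Y$ with $FY\subseteq A$.

**Lemma 2.** *In any group, every thickly syndetic set $A$ is CS.*

*Proof.* The set $\{1\}$ is a $0$-witness for $A$. Suppose that $F$ is an $n$-witness. Take a syndetic set $Y$ with $FY\subseteq A$, and a $1$-witness $E$ for $Y$. Given $x\in G$ and $S$ with $|S|\le n$, choose $e\in E$ with $ex\in Y$, and then $f\in F$ with $f(eS)\subseteq A$. We also have $fex\in FY\subseteq A$, so $fe(S\cup\{x\})\subseteq A$. Thus $FE$ is an $(n+1)$-witness. ∎

The idea of adding one point at a time comes from the proof of [SSY, Theorem 3.6]. There it is carried out in $\mathbb Z$, using an encoding of sets by sequences of block lengths and several case distinctions. The lemma needs neither.

### The integers

Following [SSY], call $P\subseteq\mathbb Z$ **uniform sub-Szemerédi (USS)** if, for some $D\ge1$, it contains arbitrarily long sequences $p_1<\dots<p_L$ with all gaps $p_{i+1}-p_i\le D$. These are the classical piecewise syndetic sets. Intervals below are intervals of integers.

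**Theorem 3** ([SSY, Theorem 3.6]). *A set $A\subseteq\mathbb Z$ is CS if and only if $\mathbb Z\setminus A$ is not USS.*

*Proof.* Suppose that $A$ is CS. Fix $D$, and take a $D$-witness contained in some interval $[-M,M]$. Let $p_1<\dots<p_L$ lie in $\mathbb Z\setminus A$ and have gaps at most $D$. Applying the witness to $p_1+M+[1,D]$ gives an integer $a$ with

$$p_1\le a\le p_1+2M \qquad\text{and}\qquad [a+1,a+D]\subseteq A .$$

The sequence can neither enter this interval nor jump over it. So $p_L\le a$, and $L\le 2M+1$. Hence $\mathbb Z\setminus A$ is not USS.

Suppose that $A$ is not CS. By Lemma 2 there is $D\geq 1$ such that $Y=\{y: y+[1,D]\subseteq A\}$ is not syndetic, since every finite set lies in a translate of some $[1,D]$. So for each $L$, the set $\{D,2D,\dots,LD\}$ is not a $1$-witness for $Y$. That is, for some $x$, each of the $L$ adjacent intervals

$$x+jD+[1,D],\qquad 1\le j\le L,$$

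contains a point of $\mathbb Z\setminus A$. These points have gaps less than $2D$, so $\mathbb Z\setminus A$ is USS. ∎

### Small density

Let $G$ be an infinite group with a fixed finite generating set. Write $|g|$ for word length, and put $B_r=\{g:|g|\le r\}$. In [SSY], the density of $A$ is $\limsup_{r}|A\cap B_r|/|B_r|$. Theorem 4.6 there states that $G$ has CS sets of arbitrarily small density. We prove a bound that holds at every radius.

**Theorem 4.** *For every $\varepsilon>0$ there is a CS set $A\subseteq G$ with $|A\cap B_r|\le\varepsilon|B_r|$ for all $r\ge0$.*

*Proof.* For each $k\ge1$ we construct a syndetic set $Y_k$ with

$$|B_kY_k\cap B_r|\le 2^{-k}\varepsilon|B_r| \quad\text{for all } r. \tag{$**$}$$

Then $A=\bigcup_{k\ge1}B_kY_k$ satisfies the required bound. It is thickly syndetic, and hence CS by Lemma 2.

Choose an integer $m\ge 2^k|B_k|/\varepsilon$ and put $\ell=k+m$. Let $Y_k$ be a maximal subset of $G\setminus B_\ell$ such that the sets $B_\ell y$, for $y\in Y_k$, are pairwise disjoint. Since $G$ is infinite, $Y_k$ contains some point $y_0$.

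If $x\notin B_\ell$, then by maximality $B_\ell x$ meets $B_\ell Y_k$, so $B_{2\ell}x$ meets $Y_k$. If $x\in B_\ell$, then $y_0\in y_0B_\ell x$. So $B_{2\ell}\cup y_0B_\ell$ is a $1$-witness for $Y_k$.

Now suppose that $y\in Y_k$ and that $B_ky$ meets $B_r$. Then $\ell<|y|\le r+k$. Deleting the first $j$ letters of a shortest word for $y$, for $j=k+1,\dots,\ell$, gives $m$ distinct elements of $B_\ell y\cap B_r$. By disjointness there are at most $|B_r|/m$ such $y$. Each contributes at most $|B_k|$ points to $B_kY_k\cap B_r$, which proves $(**)$. ∎

Taking a union of thickened, increasingly sparse syndetic sets is an idea that goes back to an example of Straus in the integers. Bergelson, Christopherson, Robertson and Zorin-Kranich [BCRZ] obtained related results for Følner densities in amenable groups. Counting along shortest words is what lets the proof above handle balls in every infinite finitely generated group.

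The proof in [SSY] has two cases. For virtually nilpotent groups, it transfers a recursive construction from $\mathbb Z$ using the Bass–Guivarc'h growth estimates. For the other groups, it uses [FTV] and [KRS] to obtain infinitely many disjoint CS sets, and concludes that some of them have small density. Disjointness alone gives that conclusion for lower density, but not for the upper density in the statement. The proof above needs none of these inputs and bounds the upper density in all cases.

## References

[BCRZ] V. Bergelson, C. Christopherson, D. Robertson and P. Zorin-Kranich, *Finite products sets and minimally almost periodic groups*, J. Funct. Anal. 270 (2016); arXiv:1402.4736.

[FTV] J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, *Strong amenability and the infinite conjugacy class property*, Invent. Math. 218 (2019), 833–851.

[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification: Theory and Applications*, 2nd ed., De Gruyter, 2012.

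[KRS] M. Kennedy, S. Raum and G. Salomon, *Amenability, proximality and higher-order syndeticity*, Forum Math. Sigma 10 (2022); arXiv:2012.07276.

[SSY] G. Salomon, Y. Svoray and A. Yadin, *Completely syndetic sets in discrete groups*, arXiv:2506.18784 (2025).
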